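\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{tikz}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\val}[1]{\langle#1\rangle}
\newcommand{\emp}{\varnothing}
\newcommand{\DD}{\Delta_{\la\mu}^{\nu}}
\newcommand{\uptri}[1]{{\vartriangle}_{#1}}
\newcommand{\dntri}[1]{{\triangledown}_{#1}}
\newcommand{\hex}{\mathsf{Hex}}
\newcommand{\hexR}{\mathsf{Hex}'}
\DeclareMathOperator{\base}{base}
\tikzset{lab/.style={font=\scriptsize,fill=white,inner sep=0.7pt}}
\newcommand{\side}[2]{-- node[lab] {#2} ++(#1:1)}

\title{A direct proof of the hexagonal puzzle rules in $K$-homology}
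\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pylyavskyy and Yang showed that either of two hexagonal pieces, added to the puzzle pieces of Knutson, Tao, and Woodward, gives a rule for the structure constants of $K$-homology of Grassmannians.
Their proof is a reduction to Buch's tableau rule.
Here we give a short proof that starts from the definition of stable Grothendieck polynomials and assumes no Littlewood--Richardson rule.
Labelled edges become operators, and laying tiles becomes an identity between words in these operators.
The proof also counts hexagonal puzzles for the boundaries that the original theorems exclude.
\end{abstract}

\maketitle

\section{Introduction}

The structure constants of the cohomology ring of a Grassmannian are the Littlewood--Richardson coefficients.
Knutson, Tao, and Woodward~\cite{KT,KTW} showed that these numbers count \emph{puzzles}, tilings of a triangle by the seven labelled pieces in the top row of Figure~\ref{fig:tiles}.

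In $K$-theory the role of Schur functions is taken by the \emph{stable Grothendieck polynomials} $G_\la$ of Fomin and Kirillov~\cite{FK}.
Buch~\cite{Buch} found tableau rules for their product and their coproduct.
The coproduct constants are also the structure constants of \emph{$K$-homology}, see Lam and Pylyavskyy~\cite{LP}.
Puzzle rules for products, each with one extra triangular piece, are due to Vakil~\cite{Vakil} and to Wheeler and Zinn-Justin~\cite{WZ}.
Pylyavskyy and Yang~\cite{PY} obtained puzzle rules for the coproduct, using the two hexagons in Figure~\ref{fig:tiles}.

\begin{figure}[hbtp]
\begin{tikzpicture}[scale=0.95]
\draw (0,0) \side{60}{0}\side{-60}{0}\side{180}{0};
\node at (0.5,-0.9) {$\uptri0$};
\draw (1.8,0) \side{60}{1}\side{-60}{1}\side{180}{1};
\node at (2.3,-0.9) {$\uptri1$};
\draw (3.6,0.866) \side{0}{0}\side{240}{0}\side{120}{0};
\node at (4.1,-0.9) {$\dntri0$};
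\draw (5.4,0.866) \side{0}{1}\side{240}{1}\side{120}{1};
\node at (5.9,-0.9) {$\dntri1$};
\draw (7.2,0) \side{60}{0}\side{0}{1}\side{240}{0}\side{180}{1};
\node at (7.9,-0.9) {$A$};
\draw (9.5,0.866) \side{0}{0}\side{-60}{1}\side{180}{0}\side{120}{1};
\node at (10.3,-0.9) {$B$};
\draw (11.8,0.433) \side{60}{1}\side{-60}{0}\side{240}{1}\side{120}{0};
\node at (12.3,-0.9) {$C$};
\draw (3.4,-2.6) \side{60}{1}\side{0}{0}\side{-60}{1}\side{240}{0}\side{180}{1}\side{120}{0};
\node at (4.4,-2.6) {$\hex$};
\draw (7.4,-2.6) \side{60}{0}\side{0}{1}\side{-60}{0}\side{240}{1}\side{180}{0}\side{120}{1};
\node at (8.4,-2.6) {$\hexR$};
\end{tikzpicture}
\caption{The classical pieces and the two hexagons of Pylyavskyy and Yang.}
\label{fig:tiles}
\end{figure}

The proof in~\cite{PY}, which is the only one we know of, has two layers.
The global structure of a puzzle is encoded by a system of inequalities and matched with a set-valued tableau.
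The tableaux are then counted by Buch's coproduct rule, itself a consequence of his $K$-theoretic Littlewood--Richardson rule.

In this note we dispense with both layers.
We attach an operator to each of the six kinds of labelled unit edges, so that a lattice path becomes a product of operators.
Three relations, each checked in a few lines, show that this product equals the sum over all ways of laying the next few tiles under the path.
Sweeping the path through a puzzle then multiplies two explicit determinants, and a Cauchy identity ties these determinants to the coproduct.
The idea of sweeping a path comes from Knutson~\cite{Knu}, and operator proofs of puzzle rules go back to Zinn-Justin~\cite{ZJ}.

In Section~\ref{sec:puzzles} we state the two theorems of Pylyavskyy and Yang.
In Section~\ref{sec:paths} we introduce the determinants and the operators, and state the rules they satisfy.
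All proofs are in Section~\ref{sec:proofs}.
Section~\ref{sec:remarks} contains some consequences and the sources of the ideas we use.

\section{Puzzles and Grothendieck polynomials} \label{sec:puzzles}

\subsection{$K$-homology of Grassmannians}
We draw partitions in English notation and write $\la'$ for the transpose of $\la$.
A \defn{set-valued tableau} $T$ of shape $\la$ has a finite nonempty set of positive integers in each box of $\la$.
The largest entry of a box must be at most the smallest entry of the box to its right, and less than the smallest entry of the box below it.
Let $\abs T$ be the total number of entries and $x^T$ the product of $x_i$ over all entries~$i$.
For an indeterminate $\beta$, put
\[ G_\la(x)=\sum_T \beta^{\abs T-\abs\la}x^T. \]
At $\beta=-1$ this is the stable Grothendieck polynomial.
The \defn{coproduct constants} $d_{\la\mu}^\nu$ are defined, at $\beta=-1$, by expanding in two sets of variables:
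\begin{equation}\label{eq:d}
G_\nu(x,x')=\sum_{\la,\mu}(-1)^{\abs\la+\abs\mu-\abs\nu}\,d_{\la\mu}^\nu\,G_\la(x)\,G_\mu(x').
\end{equation}
In $r$ variables, $G_\la$ vanishes if $\la$ has more than $r$ rows.
The remaining $G_\la$ are linearly independent, since the lowest degree part of $G_\la$ is the Schur polynomial~$s_\la$.

\subsection{The two hexagonal rules}
Fix $n=k+m$.
The \defn{ambient rectangle} has $k$ rows and $m$ columns.
A partition $\la$ inside it is encoded by a \defn{string} of $k$ ones and $m$ zeros, in which the $i$th zero from the right has $\la'_i$ ones to its left.
For example, if $k=3$ and $m=4$, the string of $(2,1)$ is $0010101$.
This is the encoding of~\cite{PY}.
Appending a $1$ to a string increases $k$ and does not change the partition.

Let $\DD$ be the upright lattice triangle of side $n$ whose left, right, and bottom sides carry the strings of $\la$, $\mu$, and $\nu$, each read from left to right.
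A \defn{$\hex$-puzzle} is a tiling of $\DD$ by translates of the seven classical pieces and of $\hex$, in which labels agree along every edge.
A \defn{$\hexR$-puzzle} uses $\hexR$ in place of $\hex$.

\begin{thm}[Pylyavskyy--Yang~\cite{PY}] \label{thm:hex}
If $\la,\mu,\nu$ have at most $k$ rows and at most $m-1$ columns, then there are exactly $d_{\la\mu}^\nu$ $\hex$-puzzles with boundary $\DD$.
\end{thm}

\begin{thm}[Pylyavskyy--Yang~\cite{PY}] \label{thm:hexR}
If $\la,\mu,\nu$ have at most $k-1$ rows and at most $m$ columns, then there are exactly $d_{\la'\mu'}^{\nu'}$ $\hexR$-puzzles with boundary $\DD$.
\end{thm}

The statements in~\cite{PY} also assume $\abs\nu\le\abs\la+\abs\mu$. We will not need this.

\section{Paths and operators} \label{sec:paths}

\subsection{A product rule}
Let $y_1,\dots,y_m$ be indeterminates.
For a partition $\la$ with at most $m$ columns, define
\begin{equation}\label{eq:F}
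F_\la=\frac{\det\bigl((y_j-\beta)^{\la'_i}\,y_j^{m-i}\bigr)_{i,j=1}^m}{\prod_{i<j}(y_i-y_j)}.
\end{equation}
This is $s_{\la'}(y_1,\dots,y_m)$ plus terms of lower degree in $y$.
Hence the $F_\la$ are a $\mathbb Z[\beta]$-basis of the symmetric polynomials in $y_1,\dots,y_m$.

\begin{thm} \label{thm:product}
Let $\la,\mu,\nu$ be any partitions inside the ambient rectangle.
The coefficient of $F_\nu$ in $F_\la F_\mu$ is $\beta^{\abs\la+\abs\mu-\abs\nu}$ times the number of $\hex$-puzzles with boundary $\DD$.
\end{thm}

\begin{example}
Let $k=1$ and $m=2$, and write $z_j=y_j-\beta$. Then
\[ F_{(1)}=z_1+z_2+\beta,\qquad F_{(2)}=z_1z_2,\qquad F_{(1,1)}=z_1^2+z_1z_2+z_2^2+\beta(z_1+z_2), \]
so $F_{(1)}^2=F_{(2)}+F_{(1,1)}+\beta F_{(1)}$.
The last term counts the puzzle with $010$ on all three sides, which is a hexagon surrounded by three copies of $\uptri0$.
\end{example}

\subsection{Six operators}
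Let $E=\{y_1,\dots,y_m\}$.
For $S\subseteq E$ and $a\in E\setminus S$, put
\[ z(S)=\prod_{s\in S}(s-\beta),\qquad \omega(S,a)=\prod_{s\in S}\frac{s}{s-a}. \]
Consider the vector space over $\mathbb Q(\beta,y_1,\dots,y_m)$ with a basis vector $\ket{X,Y}$ for each pair of disjoint subsets $X,Y\subseteq E$. Define
\begin{align*}
R_0\ket{X,Y}&=\sum_{a\in E\setminus(X\cup Y)}\omega(Y,a)\,\ket{X,Y\cup a},
& R_1\ket{X,Y}&=z(Y)\,\ket{X,Y},\\
L_0\ket{X,Y}&=\sum_{b\in Y}\omega(X,b)\,\ket{X\cup b,Y\setminus b},
& L_1\ket{X,Y}&=z(X)\,\ket{X,Y},
\end{align*}
and let $H_0=L_0R_0$ and $H_1=L_1R_1$.
Thus $R_0$ brings a new variable into $Y$, and $L_0$ moves a variable from $Y$ to~$X$.
For a word $w$ in these six letters, let $\val w$ be the coefficient of $\ket{E,\emp}$ in $w\ket{\emp,\emp}$.
As usual, the rightmost letter acts first.

\subsection{A rule for paths}
We also draw words on the triangular lattice, from left to right.
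The letters $L_i$, $H_i$, and $R_i$ are unit steps with label $i$ that go up, horizontally, and down, respectively.
Each tile lies between two such words:
\[
\begin{array}{c|cccccc}
\text{tile} & \uptri i & \dntri i & A & B & C & \hex\\ \hline
\text{upper boundary} & L_iR_i & H_i & L_0H_1 & H_0R_1 & L_1R_0 & L_1H_0R_1\\
\text{lower boundary} & H_i & R_iL_i & H_1L_0 & R_1H_0 & R_0L_1 & R_0H_1L_0
\end{array}
\]

A \defn{path} is a word with equally many up and down steps, and its \defn{base} is the horizontal segment joining its ends.
A \defn{filling} $P$ of a path is a tiling of the region between the path and its base by these eight tiles, with labels that agree with each other and with the path.
A path that goes below its base has no fillings.
Each unit edge of the base gets a label, from a tile or from the path itself, and these labels form a word $\base(P)$ in $H_0$ and $H_1$.
Let $h(P)$ be the number of hexagons in~$P$.
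Call a path \defn{admissible} if all of its letters $R_1$ come at the very end.

\begin{thm} \label{thm:path}
For every admissible path $w$,
\[ \val w=\sum_{P}\beta^{h(P)}\val{\base(P)}, \]
where $P$ runs over the fillings of $w$.
\end{thm}

\section{Proofs} \label{sec:proofs}

\subsection{Relations between the operators}

\begin{lem} \label{lem:U}
The commutator $U=L_0R_0-R_0L_0$ satisfies
\[ UR_0=0,\qquad L_0U=0,\qquad UR_1=R_1H_0+\beta R_0R_1L_0. \]
\end{lem}

\begin{proof}
Fix $X$ and $Y$. For $a\notin X\cup Y$ and $b\in Y\cup a$, let
\[ v_{ab}=\omega(Y,a)\,\omega(X,b)\,\ket{X\cup b,(Y\cup a)\setminus b}. \]
Summing over all such pairs, we have
\[ L_0R_0\ket{X,Y}=\sum v_{ab},\qquad R_0L_0\ket{X,Y}=\sum\Bigl(1-\frac ab\Bigr)v_{ab},\qquad U\ket{X,Y}=\sum\frac ab\,v_{ab}. \]
The middle formula holds because $\omega(Y\setminus b,a)=(1-a/b)\,\omega(Y,a)$ for $b\in Y$, while the terms with $b=a$ are zero.

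In $UR_0\ket{X,Y}$ we bring in $a'$, then bring in $a$, and then move $b$.
The summand is $aa'/(a'-a)$ times an expression symmetric in $a$ and $a'$, so the sum vanishes.
In $L_0U\ket{X,Y}$ we bring in $a$, then move $b$, and then move $b'$.
The summand is $1/(b-b')$ times an expression symmetric in $b$ and $b'$, so this sum vanishes too.
For the last relation, compare the factors multiplying $v_{ab}$ on the two sides.
After division by $z(Y)/(b-\beta)$, what is needed is the identity
\[ \frac ab\,(b-\beta)=(a-\beta)+\beta\Bigl(1-\frac ab\Bigr). \qedhere \]
\end{proof}

\begin{lem} \label{lem:rules}
For $i\in\{0,1\}$ we have
\begin{equation}\label{eq:short}
L_iR_i=H_i,\qquad L_1R_0=R_0L_1,\qquad L_iH_1=H_1L_i,\qquad L_0H_0=H_0L_0.
\end{equation}
For $j\ge1$ and $s\in\{H_1,R_1,R_0\}$ we have
\begin{equation}\label{eq:long}
L_1H_0^j\,s=R_0L_1L_0H_0^{j-1}s+(H_1H_0+\beta R_0H_1L_0)\,H_0^{j-1}\,\tilde s,
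\end{equation}
where $\tilde s$ is $L_1$, the identity, or zero, respectively.
\end{lem}

\begin{proof}
The first identity in~\eqref{eq:short} is a definition.
The second holds because $R_0$ does not change $X$, and the third because $H_1$ multiplies by $z(X\cup Y)$ and $L_i$ does not change $X\cup Y$.
The fourth is $L_0U=0$.

Since $UR_0=0$, we have $UH_0=U^2$, and the last relation of Lemma~\ref{lem:U} gives $U^2R_1=UR_1H_0$. Therefore
\begin{align*}
L_1H_0^j&=L_1(R_0L_0+U)H_0^{j-1}=R_0L_1L_0H_0^{j-1}+L_1U^j,\\
L_1U^jR_1&=L_1UR_1H_0^{j-1}=(H_1H_0+\beta R_0H_1L_0)H_0^{j-1}.
\end{align*}
This proves~\eqref{eq:long} for $s=R_1$.
The other two cases follow from $H_1=R_1L_1$ and $U^jR_0=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:path}}
Suppose first that $w$ goes below its base.
It does so before the final run of letters $R_1$, so some initial segment of $w$ contains more letters $R_0$ than $L_0$.
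This segment strictly increases $\abs Y$, and it acts last.
Hence $\val w=0$, as required.

For the other paths we use induction on the area under $w$.
If $w$ has no up step, it is its own base and there is nothing to prove.
Otherwise we list the ways to tile under the \emph{last} up step.
The tile under $L_0$ is $\uptri0$, or $A$ if the next step is $H_1$.
The tile under $L_1$ is $\uptri1$ or $C$, or $\hex$ if the next step is $H_0$.
Except for $A$, each of these tiles has an upper boundary ending in an edge $R_0$ or $R_1$ that hangs from a vertex of the path.
Let $s$ be the step of the path that leaves this vertex.
If $s$ goes down, it must coincide with the hanging edge.
If $s$ is horizontal, the tile under it has upper boundary beginning with $s$ and lower boundary beginning with the hanging edge.
So the continuation is forced:
\[
\begin{array}{c|cccc}
 & s=R_0 & s=R_1 & s=H_0 & s=H_1\\ \hline
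R_0\text{ hangs} & \text{stop} & \text{impossible} & \text{lay }\dntri0\text{, stop} & \text{impossible}\\
R_1\text{ hangs} & \text{impossible} & \text{stop} & \text{lay }B\text{; }R_1\text{ hangs again} & \text{lay }\dntri1\text{, stop}
\end{array}
\]
This gives the following complete list. The first column is the part of $w$ that starts at its last up step, and the third is the lower boundary of the group of tiles in the second.
\[
\begin{array}{l|l|l}
\text{subword} & \text{tiles} & \text{replacement}\\ \hline
L_0R_1 & \text{impossible} & \\
L_iR_i & \uptri i & H_i\\
L_1R_0 & C & R_0L_1\\
L_0H_1 & A & H_1L_0\\
L_iH_i & \uptri i,\ \dntri i & H_iL_i\\ \hline
L_1H_0^j\,s & C,\ \dntri0 & R_0L_1L_0H_0^{j-1}s\\
(j\ge1,\ s\ne H_0) & \uptri1,\ j\text{ copies of }B & H_1H_0^{j}\,\tilde s\\
 & \hex,\ j-1\text{ copies of }B & R_0H_1L_0H_0^{j-1}\,\tilde s
\end{array}
\]
The last two groups end with an additional $\dntri1$ if $s=H_1$, and do not occur if $s=R_0$. See Figure~\ref{fig:three}.

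\begin{figure}[hbtp]
\begin{tikzpicture}[x=1.1cm,y=0.953cm,font=\small]
\foreach \t in {0,4.5,9} {
  \begin{scope}[shift={(\t,0)}]
  \draw[very thick] (0,0) -- node[left] {\scriptsize 1} (0.5,1)
     -- node[above] {\scriptsize 0} (1.5,1)
     -- node[above] {\scriptsize 0} (2.5,1)
     -- node[above] {\scriptsize 1} (3.5,1);
  \end{scope}
}
\draw (0,0) -- (0.5,-1) -- (1.5,1);
\draw (0.5,1) -- (1,0);
\node at (0.5,0) {$C$};
\node at (1,0.68) {$\dntri0$};
\begin{scope}[shift={(4.5,0)}]
\draw (0,0) -- (3,0) -- (3.5,1);
\draw (0.5,1) -- (1,0) (1.5,1) -- (2,0) (2.5,1) -- (3,0);
\node at (0.5,0.28) {$\uptri1$};
\node at (1.25,0.5) {$B$};
\node at (2.25,0.5) {$B$};
\node at (3,0.68) {$\dntri1$};
\end{scope}
\begin{scope}[shift={(9,0)}]
\draw (0,0) -- (0.5,-1) -- (1.5,-1) -- (2,0) -- (3,0) -- (3.5,1);
\draw (1.5,1) -- (2,0) (2.5,1) -- (3,0);
\node at (1,0) {$\hex$};
\node at (2.25,0.5) {$B$};
\node at (3,0.68) {$\dntri1$};
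\end{scope}
\end{tikzpicture}
\caption{The three ways to start tiling under $L_1H_0H_0H_1$.}
\label{fig:three}
\end{figure}

In the first case $w$ has no fillings.
By admissibility $w$ ends in $L_0R_1^t$ for some $t$, and this kills $\ket{\emp,\emp}$, so $\val w=0$.

In every other case, let $w'$ be the path obtained by making one of the listed replacements.
Removing the corresponding group of tiles is a bijection from the fillings of $w$ that contain the group to the fillings of $w'$, and it preserves the base word.
(If the group crosses the base, both sets are empty.)
The path $w'$ is admissible, and it either has smaller area or goes below its base, so the theorem holds for $w'$.
The replacements are exactly the terms on the right sides of~\eqref{eq:short} and~\eqref{eq:long}, and the term with a factor $\beta$ is the one that uses a hexagon.
Summing over $w'$ completes the induction. \qed

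\subsection{Proof of Theorem~\ref{thm:product}}
Write $L_\la$, $R_\la$, and $H_\la$ for the string of $\la$ spelled in up, down, and horizontal steps.
Thus $\hex$-puzzles with boundary $\DD$ are the fillings of $L_\la R_\mu$ with base word $H_\nu$.

\textbf{Values.}
In $R_\mu\ket{\emp,\emp}$ the $m$ variables enter $Y$ in all possible orders.
The $i$th variable $a$ to enter receives a factor $a-\beta$ from each of the $\mu'_i$ letters $R_1$ that act later.
So the result is $\ket{\emp,E}$ times
\[ \sum_{\pi\in S_m}\ \prod_{i}(y_{\pi(i)}-\beta)^{\mu'_i}\prod_{i<j}\frac{y_{\pi(i)}}{y_{\pi(i)}-y_{\pi(j)}}, \]
which is the expansion of the determinant~\eqref{eq:F} for $F_\mu$.
The same computation, with the variables entering $X$, gives $L_\la\ket{\emp,E}=F_\la\ket{E,\emp}$ and $H_\nu\ket{\emp,\emp}=F_\nu\ket{E,\emp}$. Hence
\[ \val{L_\la R_\mu}=F_\la F_\mu,\qquad \val{H_\nu}=F_\nu. \]
A horizontal word has value $0$ unless it contains exactly $m$ letters $H_0$.

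\textbf{Making the path admissible.}
Consider a path $uR_1v$ that does not go below its base, where $v$ consists of down steps, and replace it by $uH_1vR_1$.
Its value does not change, because $R_1$ fixes $\ket{\emp,\emp}$ and $H_1$ acts as $R_1$ while $X$ is empty.
The region under the path gains a strip along its right side.
We claim that this strip is tiled in a unique way if the last edge of the new base has label~$1$.

Work upward from the bottom right corner.
Only $\uptri1$ fits in a corner formed by a down step of the path and a horizontal edge labelled $1$, and only if that step is $R_1$: the other tiles with $H_1$ on their lower boundary, $A$ and $\hex$, would cross the path.
So we start with $\uptri1$, whose left side is an edge $L_1$ across the strip.
The tile on the other side of such an edge is $C$ or $\dntri1$, and the choice is dictated by the step of the path that ends at the top of the edge.
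The step $R_0$ forces $C$, and the step $R_1$ forces $\dntri1$ followed by $\uptri1$.
In both cases the label of the step is copied to the left side of the strip, and a new edge $L_1$ crosses the strip one unit higher.
Finally, the step $H_1$ forces $\dntri1$.
This proves the claim, and shows that the left side of the strip reads $R_1v$.
Thus removing the strip is a bijection from fillings of $uH_1vR_1$ with base word $\sigma H_1$ to fillings of $uR_1v$ with base word $\sigma$, and it preserves the number of hexagons.

\textbf{Comparing coefficients.}
Make this replacement for each of the $k$ letters $R_1$ of $R_\mu$, from left to right.
We obtain the admissible path $w=L_\la MR_1^k$, where $M$ is $R_\mu$ with every $R_1$ changed to $H_1$, and $\val w=F_\la F_\mu$.
Apply Theorem~\ref{thm:path} to $w$.
Different base words with $m$ letters $H_0$ encode different partitions, and the one that encodes $\nu$ is $H_\nu H_1^k$.
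Removing the $k$ strips, we see that the coefficient of $F_\nu$ in $F_\la F_\mu$ is $\sum_P\beta^{h(P)}$, summed over $\hex$-puzzles with boundary $\DD$.
Since $F_\la$ is homogeneous of degree $\abs\la$ in $y_1,\dots,y_m,\beta$, every such puzzle has $h(P)=\abs\la+\abs\mu-\abs\nu$. \qed

\subsection{A Cauchy identity}
Let $m\ge1$, and let $f_\la$ be the result of setting $y_m=\beta$ in $F_\la$.
If $\la_1=m$ then $f_\la=0$, because the last column of the determinant vanishes.
If $\la_1<m$ then $f_\la$ is $s_{\la'}(y_1,\dots,y_{m-1})$ plus terms of lower degree in $y$, so these $f_\la$ are linearly independent.

\begin{lem} \label{lem:cauchy}
For every $r\ge0$,
\[ \sum_{\nu:\ \nu_1<m}G_\nu(x_1,\dots,x_r)\,f_\nu=\prod_{i=1}^{r}\prod_{j=1}^{m-1}(1+x_iy_j). \]
\end{lem}

\begin{proof}
If $\nu/\la$ is a horizontal strip, let $c$ be the number of removable boxes of $\la$ with no box of $\nu$ below them, and put $W_{\nu\la}(t)=t^{\abs\nu-\abs\la}(1+\beta t)^c$.
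Otherwise put $W_{\nu\la}(t)=0$.
The case $r=0$ is trivial, and the lemma follows by induction from the two identities
\begin{align}
G_\nu(x_1,\dots,x_r)&=\sum_\la W_{\nu\la}(x_r)\,G_\la(x_1,\dots,x_{r-1}),\label{eq:branch}\\
f_\la\prod_{j=1}^{m-1}(1+ty_j)&=\sum_{\nu:\ \nu_1<m}W_{\nu\la}(t)\,f_\nu\qquad(\la_1<m).\label{eq:pieri}
\end{align}

For~\eqref{eq:branch}, erase all entries $r$ from a set-valued tableau of shape $\nu$.
The boxes that become empty form a horizontal strip $\nu/\la$.
The boxes of $\la$ that may have contained $r$ are the $c$ boxes above, and each may or may not do so independently.

For~\eqref{eq:pieri}, let $\rho_i(y)=(y-\beta)^{\la'_i}y^{m-i}$ describe row $i$ of the determinant~\eqref{eq:F}.
Multiplying $F_\la$ by $\prod_{j=1}^m(1+ty_j)$ replaces each $\rho_i$ by $(1+ty)\rho_i$.
Group the rows into \defn{blocks} on which $\la'_i$ is constant, and expand them from top to bottom using
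\[ (1+ty)\rho_i=t\,(y-\beta)\rho_i+(1+\beta t)\,\rho_i. \]
The first term \emph{raises} $\la'_i$ by one, and the second \emph{keeps} it.
We make one exception.
If row $i-1$ is in the same block and was kept, then $y\rho_i=\rho_{i-1}$, so a row operation turns $(1+ty)\rho_i$ into $\rho_i$, and row $i$ is kept with factor~$1$.
Thus the raised rows form an initial segment of each block.
These choices correspond exactly to the horizontal strips $\nu/\la$ with $\nu_1\le m$.
The coefficient of $F_\nu$ is $t^{\abs\nu-\abs\la}$ times one factor $1+\beta t$ for each block whose last row is kept.

Now set $y_m=\beta$, so that only the terms with $\nu_1<m$ survive.
In each of them the block with $\la'_i=0$ contributes a factor $1+\beta t$, which cancels $1+ty_m$.
The other blocks correspond to the removable boxes of $\la$, and exactly $c$ of them have their last row kept.
This gives~\eqref{eq:pieri}.
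\end{proof}

\subsection{Proof of Theorem~\ref{thm:hex}}
Set $\beta=-1$, and write $F_\la F_\mu=\sum_\nu N_{\la\mu}^\nu F_\nu$.
Let $x$ and $x'$ be two sets of $k$ variables.
The right side of Lemma~\ref{lem:cauchy} for $(x,x')$ is the product of the right sides for $x$ and for $x'$. Therefore
\[ \sum_\nu G_\nu(x,x')\,f_\nu=\sum_{\la,\mu}G_\la(x)\,G_\mu(x')\,f_\la f_\mu=\sum_{\la,\mu,\nu}N_{\la\mu}^\nu\,G_\la(x)\,G_\mu(x')\,f_\nu, \]
where all partitions have fewer than $m$ columns.
Take the coefficient of $f_\nu$ and compare with~\eqref{eq:d}.
For $\la,\mu,\nu$ as in the theorem we get $N_{\la\mu}^\nu=(-1)^{\abs\la+\abs\mu-\abs\nu}d_{\la\mu}^\nu$.
By Theorem~\ref{thm:product}, $d_{\la\mu}^\nu$ is the number of $\hex$-puzzles with boundary $\DD$. \qed

\subsection{Proof of Theorem~\ref{thm:hexR}}
As in~\cite{PY}, reflect in a vertical line and exchange the labels $0$ and $1$.
This permutes the classical pieces and exchanges $\hexR$ with $\hex$.
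Reversing and complementing the string of a partition gives the string of its transpose, with the roles of $k$ and $m$ exchanged.
So $\hexR$-puzzles with boundary $\DD$ correspond to $\hex$-puzzles with boundary $\Delta_{\mu'\la'}^{\nu'}$.
The transposed partitions have at most $m$ rows and at most $k-1$ columns, so Theorem~\ref{thm:hex} applies.
The number of puzzles is $d_{\mu'\la'}^{\nu'}$, which equals $d_{\la'\mu'}^{\nu'}$ because $F_{\mu'}F_{\la'}=F_{\la'}F_{\mu'}$. \qed

\section{Final remarks} \label{sec:remarks}

\subsection{}
At $\beta=0$ we have $F_\la=s_{\la'}$.
So Theorem~\ref{thm:product}, with the symmetry of Littlewood--Richardson coefficients under transposition, contains the puzzle rule of Knutson, Tao, and Woodward.

\subsection{}
Theorem~\ref{thm:product} holds in the whole ambient rectangle.
The spare column in Theorem~\ref{thm:hex} is used only in the specialization $y_m=\beta$, which kills $F_\nu$ when $\nu_1=m$.
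It cannot be dropped.
For $k=m=1$ we have $F_{(1)}^2=F_{(1,1)}$, so there is no puzzle with $\la=\mu=\nu=(1)$, although $d_{(1)(1)}^{(1)}=1$.

\subsection{}
Several ingredients have earlier sources.
Knutson~\cite{Knu} moves a labelled path through a puzzle and attaches a subvariety of the Grassmannian to each position, following Vakil's degenerations~\cite{Vakil}.
Zinn-Justin~\cite{ZJ}, Wheeler and Zinn-Justin~\cite{WZ}, and Knutson and Zinn-Justin~\cite{KZJ} derive puzzle rules, with triangular pieces in the $K$-theoretic case, from the Yang--Baxter equation.
Frozen regions like our strips are a standard device in that approach.

The operators $R_0$ and $L_0$ are Demazure symmetrizers written in a fixed point basis.
Gorbounov, Korff, and Stroppel~\cite{GKS} use convolution operators of this kind to realize the Yang--Baxter algebra of the five-vertex model.
The first two relations of Lemma~\ref{lem:U} are the Knuth relations on two letters.
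The determinant~\eqref{eq:F} is a variant of the bialternant formula for Grothendieck polynomials, see Ikeda and Naruse~\cite{IN}.
Identity~\eqref{eq:branch} is the known branching rule, and~\eqref{eq:pieri} and Lemma~\ref{lem:cauchy} are forms of the Pieri and Cauchy identities for dual Grothendieck polynomials, see Yeliussizov~\cite{Yel}.
We included their proofs to keep the argument self-contained.
What we believe to be new is the dictionary between tiles and relations in Lemma~\ref{lem:rules} and Theorem~\ref{thm:path}.

\subsection{}
Ikeda and Shimazaki~\cite{IS} gave a short proof of Buch's product rule.
With it, the route of~\cite{PY} would still require the passage from products to coproducts and the bijection between puzzles and tableaux.
That bijection does give more than a count: it is the source of the new tableau rules in~\cite{PY}, which we have not addressed.

\end{document}
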